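\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{MCMC estimation of spectra of integral operators:\\
necessary and sufficient conditions and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the spectrum of a kernel matrix, sampled along a Harris ergodic Markov chain, to converge almost surely to the spectrum of the corresponding integral operator. Convergence holds for all square integrable kernels if and only if the transition operator is Hilbert--Schmidt. For arbitrary bounded symmetric kernels we prove exponential inequalities with no assumption on the signs of the eigenvalues or on the eigenfunctions. They are optimal up to constants, both for uniformly and for geometrically ergodic chains.
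\end{abstract}

\section{Introduction}

Let $\pi$ be a probability measure on a measurable space $(\X,\F)$. By a \emph{kernel} we mean a symmetric measurable function $h\colon\X\times\X\to\R$, defined at every point, and we write $\|h\|_2$ for its norm in $L_2(\pi\otimes\pi)$. If this norm is finite, then
\[
\bH f(x)=\int_\X h(x,y)f(y)\,\pi(dy)
\]
is a self-adjoint Hilbert--Schmidt operator on $L_2(\pi)$. Given a sample $X_0,X_1,\ldots$, one estimates its eigenvalues by those of
\[
\tH_n=\frac1n\bigl(h(X_i,X_j)\bigr)_{0\le i,j<n}
\qquad\text{or}\qquad
\bH_n=\frac1n\bigl(\Ind{\{i\ne j\}}h(X_i,X_j)\bigr)_{0\le i,j<n}.
\]
For an i.i.d.\ sample from $\pi$, Koltchinskii and Gin\'e \cite{KG} proved that the spectrum of $\bH_n$ is a strongly consistent estimator as soon as $\|h\|_2<\infty$.

In Monte Carlo practice the sample usually comes from a Markov chain with invariant measure $\pi$. This case was studied by Adamczak and Bednorz \cite{AB}. They showed that square integrability no longer suffices, and they proved the law of large numbers under the pointwise condition
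\begin{equation}\label{eq:AB}
|h(x,y)|\le F(x)F(y),\qquad F\in L_2(\pi).
\end{equation}
They also obtained an exponential inequality for bounded Mercer kernels and geometrically ergodic chains. Chakraborty and Khare \cite{CK} applied their law of large numbers to the spectra of trace class Markov operators. Inequalities for kernels with eigenvalues of both signs were proved by De Castro, Lacour and Pham Ngoc \cite{DLP} for independent samples, and by Duchemin, De Castro and Lacour \cite{DDL} for a class of uniformly ergodic chains. Both require sup-norm bounds on the eigenfunctions, and in general both contain a term of order at least $n^{-1/4}$.

Our first aim is to determine exactly when the law of large numbers holds. We do this for every kernel, Harris ergodic chain and initial distribution. We then identify the chains for which the theorem of Koltchinskii and Gin\'e remains true as it stands, and show that for all other chains it is restored by deleting a vanishing fraction of the entries. Our second aim is to find the speed of convergence for bounded kernels. Here uniformly and geometrically ergodic chains turn out to differ by a logarithmic factor.

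The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} collects facts on regeneration and on perturbation of spectra, and Section~\ref{sec:U} treats the $U$-statistic $\|\bH_n\|_\HS^2$. The laws of large numbers are proved in Sections~\ref{sec:LLN} and~\ref{sec:HS}, and the exponential inequalities in Section~\ref{sec:exp}. Section~\ref{sec:opt} contains examples and lower bounds.

\section{Main results}\label{sec:main}

Throughout, $\F$ is countably generated and $(X_n)_{n\ge0}$ is a Harris ergodic (that is, aperiodic and positive Harris recurrent) Markov chain with transition function $P$ and invariant probability $\pi$. We write $\p_\mu$, $\E_\mu$ when $X_0\sim\mu$, and $\mu f=\int f\,d\mu$. The spectrum $\lambda(A)$ of an operator is the sequence of its eigenvalues, listed with multiplicities and completed with infinitely many zeros. As in \cite{KG,AB}, spectra are compared in the distance
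\[
\delta_2(x,y)=\inf_\sigma\Bigl(\sum_i(x_i-y_{\sigma(i)})^2\Bigr)^{1/2},
\]
where $\sigma$ runs over all permutations of the indices.

Our criterion involves regeneration times. Fix a set $\mathcal C$ with $\pi(\mathcal C)>0$, an integer $m\ge1$, a number $\alpha>0$ and a probability $\nu$ such that $P^m(x,\cdot)\ge\alpha\nu$ for $x\in\mathcal C$. Such a choice is always possible \cite{MT,Num}. Take a measurable $r\colon\X^2\to[0,1]$ with
\[
r(x,y)P^m(x,dy)=\alpha\Ind{\mathcal C}(x)\nu(dy),
\]
and let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $[0,1]$ and independent of the chain. Put $S_0=0$, and let $S_1<S_2<\cdots$ be the times $km$, $k\ge1$, for which $U_k\le r(X_{(k-1)m},X_{km})$. Define
\[
\Gamma(h)=\E_\nu\Bigl(\sum_{0\le i<j<S_2}h(X_i,X_j)^2\Bigr)^{1/2},
\qquad
\X_h=\Bigl\{x\colon \E_\nu\Bigl(\sum_{0\le j<S_1}h(x,X_j)^2\Bigr)^{1/2}<\infty\Bigr\}.
\]

\begin{theorem}\label{thm:LLN}
For every kernel $h$ and every initial distribution $\mu$, the following are equivalent.
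\begin{itemize}
\item[(i)] $\|h\|_2<\infty$ and $\delta_2(\lambda(\bH_n),\lambda(\bH))\to0$, $\p_\mu$-a.s.
\item[(ii)] The sequence $\lambda(\bH_n)$ is bounded in $\ell_2$, $\p_\mu$-a.s.
\item[(iii)] $\|h\|_2<\infty$, $\Gamma(h)<\infty$, and $\mu P^i(\X_h)=1$ for all $i\ge0$.
\end{itemize}
If $\|h\|_2=\infty$ or $\Gamma(h)=\infty$, then $\lambda(\bH_n)$ is $\p_\mu$-a.s.\ unbounded. All of this holds for $\tH_n$ as well, provided that the sum defining $\Gamma(h)$ is extended to $i\le j$.
\end{theorem}

Let us comment on (iii). By the theorem, it does not depend on the choice of $\mathcal C,m,\alpha,\nu$. Its last part is mild, because $\X_h$ contains every $x$ with $h(x,\cdot)\in L_1(\pi)$ (see (R3) in Section~\ref{sec:prelim}). In particular this part follows from $\|h\|_2<\infty$ when $\mu\ll\pi$. Under \eqref{eq:AB} we have $\X_h=\X$ and $\Gamma(h)\le\E_\nu\sum_{i<S_2}F(X_i)^2<\infty$, with or without the diagonal terms, so \cite[Theorem~2.1]{AB} is a special case. Unlike \eqref{eq:AB}, condition (iii) allows kernels that blow up near the diagonal; see Section~\ref{sec:opt}.

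Recall that the chain is geometrically ergodic if there is $\rho<1$ such that $\|P^k(x,\cdot)-\pi\|_{\mathrm{TV}}=O(\rho^k)$ for every $x$. It is uniformly ergodic if this holds uniformly in $x$. For geometrically ergodic chains, little more than a first moment along the chain is needed.

\begin{cor}\label{cor:geom}
Let the chain be geometrically ergodic and let $\|h\|_2<\infty$. Assume that for some $\varepsilon>0$,
\[
\sup_{k\ge1}\E_\pi|h(X_0,X_k)|\log^{1+\varepsilon}\bigl(1+|h(X_0,X_k)|\bigr)<\infty .
\]
Then \textup{(i)} holds for all $\mu\ll\pi$. If $h(x,\cdot)\in L_1(\pi)$ for every $x$, it holds for all $\mu$.
\end{cor}

The next result says for which chains square integrability alone is enough.

\begin{theorem}\label{thm:HS}
The convergence $\delta_2(\lambda(\bH_n),\lambda(\bH))\to0$ holds $\p_\pi$-a.s.\ for every kernel with $\|h\|_2<\infty$ if and only if $P$ is a Hilbert--Schmidt operator on $L_2(\pi)$. If it is not, there is a kernel with $\|h\|_2<\infty$ for which $\lambda(\bH_n)$ is a.s.\ unbounded under every initial distribution.
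\end{theorem}

For example, a reversible Hilbert--Schmidt chain estimates its own spectrum from $\pi$-almost every starting point, when $h$ is its transition density with respect to $\pi$. In \cite{CK} this estimator is justified for positive trace class chains.

For the remaining chains the estimator can be repaired. Given an integer $b_n$, let $\bH_n^b$ be obtained from $\tH_n$ by setting to zero the entries with $\min(i,j,|i-j|)<b_n$.

\begin{theorem}\label{thm:band}
There is a sequence $b_n=o(n)$, depending only on $P$, such that for every kernel with $\|h\|_2<\infty$ and every $\mu$,
\[
\delta_2(\lambda(\bH^b_n),\lambda(\bH))\to0\qquad\p_\mu\text{-a.s.}
\]
For all geometrically ergodic chains one can take $b_n=\lceil\log^2(n+1)\rceil$.
\end{theorem}

We now turn to tail estimates for
\[
\Delta_n=\delta_2(\lambda(\tH_n),\lambda(\bH)).
\]
Let $|h|\le1$. Replacing $\tH_n$ by $\bH_n$ then changes $\Delta_n$ by at most $n^{-1/2}$. Let $\lambda_1,\lambda_2,\ldots$ be the nonzero eigenvalues of $\bH$, in order of non-increasing modulus. Let $\phi_i$ be corresponding orthonormal eigenfunctions, defined at every point by $\phi_i=\lambda_i^{-1}\bH\phi_i$. For an integer $R\ge0$ put
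\[
\tau_R^2=\sum_{i>R}\lambda_i^2,\qquad
w_R=\sum_{i\le R}|\lambda_i|\phi_i^2,\qquad
\sigma_R^2=\pi w_R^2 .
\]
We always have $\sigma_R^2\le R$ (Lemma~\ref{le:sigma}).

\begin{theorem}\label{thm:rate}
Let $h$ be any kernel with $|h|\le1$. Let $n\ge1$, $R\ge0$, $u\ge1$, and put $s=\sigma_R^2+u$.
\begin{itemize}
\item[(a)] Suppose that $P^L(x,\cdot)\ge\frac78\nu_0$ for some $L\ge1$, some probability $\nu_0$ and all $x$. Then for every $\mu$,
\[
\p_\mu\Bigl(\Delta_n>2\tau_R+C\sqrt{Ls/n}\Bigr)\le e^{-u},
\]
where $C$ is an absolute constant.
\item[(b)] If the chain is geometrically ergodic and starts at a point $z$, then
\[
\p_z\Bigl(\Delta_n>2\tau_R+K\sqrt{\frac sn\log\Bigl(e+\frac ns\Bigr)}\Bigr)\le e^{-u},
\]
where $K$ depends only on $P$ and $z$.
\end{itemize}
\end{theorem}

Every uniformly ergodic chain satisfies the assumption of (a) for some $L$, and i.i.d.\ samples satisfy it with $L=1$. If we take for $R$ the number of indices with $\lambda_i^2>L/n$, part (a) gives, with probability at least $1-e^{-u}$,
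\[
\Delta_n^2\le C'\Bigl(\sum_i\min\Bigl(\lambda_i^2,\frac Ln\Bigr)+\frac{Lu}n\Bigr).
\]
In contrast with the bounds of \cite{DLP,DDL}, this involves only the eigenvalues. If $\tau_R=O(R^{-\beta})$, the rate is $n^{-\beta/(2\beta+1)}$. If $h(x,y)=\langle a(x),b(y)\rangle$ for bounded measurable maps $a,b$ into a separable Hilbert space, then $\sup_R\sigma_R<\infty$ by Lemma~\ref{le:sigma}, and the rate is $n^{-1/2}$.

Section~\ref{sec:opt} shows that the dependence on $n$, $R$ and $u$ is optimal in both parts of the theorem, including the logarithm in (b). That logarithm does disappear when the functions $w_R$ are uniformly bounded.

\begin{theorem}\label{thm:signed}
Let $h(x,y)=\sum_i\lambda_i\phi_i(x)\phi_i(y)$ at every point, where the $\lambda_i$ are real, the $\phi_i$ are orthonormal in $L_2(\pi)$, and $M=\sup_x\sum_i|\lambda_i|\phi_i(x)^2<\infty$. If the chain is geometrically ergodic, then for all $t>0$,
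\[
\p_z(\Delta_n\ge t)\le2\exp\Bigl(-\frac{nt^2}{KM^2}\Bigr),
\]
where $K$ depends only on $P$ and $z$.
\end{theorem}

For $\lambda_i\ge0$ we have $M=\sup_xh(x,x)$ and recover \cite[Theorem~2.2]{AB}, so positive definiteness is not needed there. The result of \cite{DDL} also assumes $M<\infty$. In addition it requires uniformly bounded eigenfunctions, uniform ergodicity and a uniform upper bound on $P(x,\cdot)$, and it bounds $\Delta_n$ at best by $(\log n/n)^{1/4}$. Theorem~\ref{thm:signed} gives $n^{-1/2}$ without these three assumptions.

\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Markov chains}

The times $S_k$ come from the splitting construction of Nummelin and Athreya--Ney, in the retrospective form used in \cite{MTY}. Let
\[
I_k=\{S_k,\ldots,S_{k+1}-1\},\qquad Z_k=(X_i)_{i\in I_k},\qquad
\mathcal G_n=\sigma(X_i,U_k\colon i\le n,\ km\le n).
\]
We use the following standard properties \cite{MT,Num}, valid for every initial distribution.
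\begin{itemize}
\item[(R1)] The chain is Markov with respect to $(\mathcal G_n)$, the $S_k$ are a.s.\ finite stopping times, and $\kappa:=\E_\nu S_1<\infty$.
\item[(R2)] For $k\ge1$, the sequence $(Z_k,Z_{k+1},\ldots)$ is independent of $(Z_0,\ldots,Z_{k-2})$ and has the law of $(Z_0,Z_1,\ldots)$ under $\p_\nu$. In particular $S_k/k\to\kappa$ a.s.
\item[(R3)] $\E_\nu\sum_{i<S_1}f(X_i)=\kappa\,\pi f$ for all measurable $f\ge0$.
\end{itemize}
We write $\pi_n=n^{-1}\sum_{i<n}\delta_{X_i}$. By the ergodic theorem, $\pi_nf\to\pi f$ a.s.\ for $f\in L_1(\pi)$.

For a geometrically ergodic chain, $S_1$ has a finite exponential moment under $\p_\nu$ and under each $\p_z$. Moreover, there are $V\colon\X\to[1,\infty)$, $\rho<1$ and $K_0<\infty$ such that for all $k\ge0$,
\begin{equation}\label{eq:drift}
\|P^k(x,\cdot)-\pi\|_{\mathrm{TV}}\le\rho^kV(x),\qquad P^kV\le\rho^kV+K_0;
\end{equation}
see \cite[Chapters 15, 16]{MT}. The total variation distance is normalized to be at most $1$.

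For a uniformly ergodic chain one can take $\mathcal C=\X$. With $Q(x,\cdot)=P^m(x,\cdot)-\alpha\nu$ we then have $P^{km}(x,\cdot)\ge\alpha\sum_{j<k}\nu Q^j$, a measure of mass $1-(1-\alpha)^k$. Thus Theorem~\ref{thm:rate}(a) applies with $L=m\lceil3/\alpha\rceil$.

\subsection{Linear algebra}

For self-adjoint Hilbert--Schmidt operators, the Hoffman--Wielandt inequality \cite{BE} reads
\begin{equation}\label{eq:HW}
\delta_2(\lambda(A),\lambda(B))\le\|A-B\|_\HS .
\end{equation}
We need to vary the measure as well as the kernel. For a finite measure $\eta$, of total mass $|\eta|$, let $\lambda(g,\eta)$ be the spectrum of the operator with kernel $g$ on $L_2(\eta)$. Thus $\lambda(\bH)=\lambda(h,\pi)$ and $\lambda(\tH_n)=\lambda(h,\pi_n)$.

The Hellinger distance between finite measures is given by $d(\eta,\eta')^2=\int(\sqrt{d\eta}-\sqrt{d\eta'})^2$. Its square is homogeneous of degree one and subadditive in the pair $(\eta,\eta')$, and it does not increase when a Markov kernel is applied to both measures. For probability measures, $d^2$ is at most the relative entropy and at most twice the total variation distance.

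\begin{lemma}\label{le:pert}
Let $\eta,\eta'$ be finite measures.
\begin{itemize}
\item[(a)] If $|h|\le1$, then $\delta_2(\lambda(h,\eta),\lambda(h,\eta'))\le(|\eta|^{1/2}+|\eta'|^{1/2})\,d(\eta,\eta')$.
\item[(b)] Let $h_R(x,y)=\sum_{i\le R}\lambda_i\phi_i(x)\phi_i(y)$, where the $\phi_i$ are bounded and orthonormal in $L_2(\pi)$. Put $f=(|\lambda_i|^{1/2}\phi_i)_{i\le R}$ and $G_R=f\otimes f$. Then
\[
\delta_2(\lambda(h_R,\eta),\lambda(h_R,\pi))\le\sqrt2\,\|\eta G_R-\pi G_R\|_\HS .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a,a'$ be the square roots of the densities of $\eta,\eta'$ with respect to $\zeta=\eta+\eta'$. Multiplication by $a$ embeds $L_2(\eta)$ isometrically in $L_2(\zeta)$, so $\lambda(h,\eta)=\lambda((a\otimes a)h,\zeta)$, and similarly for $\eta'$. Now use \eqref{eq:HW} and $\|a\otimes a-a'\otimes a'\|\le(\|a\|+\|a'\|)\|a-a'\|$.

(b) Let $J=\operatorname{diag}(\operatorname{sgn}\lambda_i)$ and define $A\colon\R^R\to L_2(\eta)$ by $Av=\langle f,v\rangle$. The operator with kernel $h_R$ on $L_2(\eta)$ is $AJA^*$. Its nonzero eigenvalues, with algebraic multiplicities, are those of $B=JA^*A=J\,\eta G_R$. Hence $B$ has real spectrum. The matrix $\Lambda=J\,\pi G_R=\operatorname{diag}(\lambda_i)$ is symmetric.

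We finish with an argument of Kahan \cite{Kah}. Choose an orthonormal basis in which $B$ is upper triangular, and let $D$ be the diagonal part of $B$ in this basis. The symmetric matrix $D-\Lambda$ agrees with $B-\Lambda$ on and below the diagonal, so $\|D-\Lambda\|_\HS^2\le2\|B-\Lambda\|_\HS^2$. Apply \eqref{eq:HW} to $D$ and $\Lambda$.
\end{proof}

\begin{lemma}\label{le:sigma}
If $|h|\le1$, then $\sigma_R^2\le R$. If moreover $h(x,y)=\langle a(x),b(y)\rangle$ for bounded measurable maps $a,b$ into a separable Hilbert space, then $\sigma_R^2\le\sup_x\|a(x)\|^2\,\pi\|b\|^2$.
\end{lemma}

\begin{proof}
Bessel's inequality for $h(x,\cdot)$ gives $\sum_i\lambda_i^2\phi_i(x)^2\le1$. Hence $w_R^2\le\sum_{i\le R}\phi_i^2$ by the Cauchy--Schwarz inequality, which proves the first claim. For the second, let $b_i=\pi(\phi_ib)$. Then $\lambda_i\phi_i(x)=\langle a(x),b_i\rangle$, so
\[
w_R(x)=\Bigl\langle a(x),\sum_{i\le R}\operatorname{sgn}(\lambda_i)\phi_i(x)b_i\Bigr\rangle .
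\]
The squared $L_2(\pi)$ norm of the last sum is $\sum_{i\le R}\|b_i\|^2\le\pi\|b\|^2$.
\end{proof}

\section{Almost sure bounds for $U$-statistics of Markov chains}\label{sec:U}

The squared $\ell_2$ norm of $\lambda(\bH_n)$ is $\|\bH_n\|_\HS^2=n^{-2}\sum_{i\ne j<n}h(X_i,X_j)^2$. In this section we determine when it stays bounded.

\begin{prop}\label{prop:U}
If condition \textup{(iii)} of Theorem~\ref{thm:LLN} holds, then $\p_\mu$-a.s.
\[
\limsup_{n\to\infty}\|\bH_n\|_\HS^2\le\tfrac43\|h\|_2^2 .
\]
If \textup{(iii)} fails, this upper limit is infinite with positive probability. It is a.s.\ infinite if $\|h\|_2+\Gamma(h)=\infty$. The same holds for $\tH_n$, with the diagonal terms included in $\Gamma(h)$.
\end{prop}

Regeneration blocks were used for $U$-statistics in \cite{BC,AB}, and the application of the Marcinkiewicz--Zygmund law with exponent $1/2$ to the diagonal blocks comes from \cite{AB}. There the other blocks are handled by a theorem of \cite{ABDGHW}, which needs a product majorant. We avoid it by covering the pairs of indices with three i.i.d.\ families.

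We use the following fact about i.i.d.\ variables $\xi_k\ge0$. Almost surely,
\begin{equation}\label{eq:MZ}
\frac1{N^2}\sum_{k\le N}\xi_k\to0\ \text{ if }\E\xi_1^{1/2}<\infty,
\qquad
\limsup_{k\to\infty}\frac{\xi_k}{k^2}=\infty\ \text{ otherwise}.
\end{equation}
The first part is the Marcinkiewicz--Zygmund law, and the second follows from the Borel--Cantelli lemma.

\begin{proof}[Proof of Proposition~\ref{prop:U}]
For $k\ge1$ let $J_k=I_k\cup I_{k+1}$. By (R2), the paths $(X_i)_{i\in J_k}$ are i.i.d.\ when $k$ runs through one residue class modulo $3$. Put
\[
F_N=\sum_{\substack{1\le k\ne l\le N\\ k\equiv l \bmod 3}}\ \sum_{i\in J_k,\,j\in J_l}h(X_i,X_j)^2,
\qquad
D_k=\sum_{\substack{i,j\in J_k\\ i\ne j}}h(X_i,X_j)^2,
\qquad
\xi_{i,k}=\sum_{j\in I_k}h(X_i,X_j)^2 .
\]
The variable $F_N$ is a sum of three unnormalized $U$-statistics, each based on $N/3+O(1)$ i.i.d.\ paths. By (R3) and Fubini's theorem their kernel has mean $4\kappa^2\|h\|_2^2$. Hoeffding's strong law \cite{Hoe} states that a $U$-statistic of i.i.d.\ variables with an integrable kernel converges a.s.\ to its mean. Together with truncation in the case $\|h\|_2=\infty$, it gives
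\begin{equation}\label{eq:far}
F_N/N^2\to\tfrac43\kappa^2\|h\|_2^2\qquad\text{a.s.}
\end{equation}
Next, $\E D_k^{1/2}=\sqrt2\,\Gamma(h)$. By \eqref{eq:MZ}, applied in each residue class, $N^{-2}\sum_{k\le N}D_k\to0$ a.s.\ if $\Gamma(h)<\infty$, and $\limsup_k D_k/k^2=\infty$ a.s.\ otherwise.

Now fix $i$. Since $X_i$ is a function of $Z_0,\ldots,Z_i$, it is independent of $(Z_k)_{k\ge i+2}$. We condition on $X_i$ and apply \eqref{eq:MZ} separately to even and to odd $k$. This shows that a.s.\ $N^{-2}\sum_{k\le N}\xi_{i,k}\to0$ on the event $\{X_i\in\X_h\}$, and $\limsup_k\xi_{i,k}/k^2=\infty$ on its complement.

If $n=S_{N+2}$ and $N>i$, then $n^2\|\bH_n\|_\HS^2\ge\max(F_N/3,\,D_N,\,\xi_{i,N})$. Since $S_{N+2}/N\to\kappa$, all the assertions on unboundedness follow.

For the upper bound, take $i\in I_p$ and $j\in I_q$ with $p,q\ge2$. Then $i\in J_{p-1}\cap J_p$ and $j\in J_{q-1}\cap J_q$. Any two subsets of $\mathbb Z/3\mathbb Z$ with two elements intersect, so there are $k\equiv l\bmod 3$ with $i\in J_k$ and $j\in J_l$. With $N_n=\max\{k\colon S_k<n\}$, we obtain
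\begin{equation}\label{eq:cover}
n^2\|\bH_n\|_\HS^2\le F_{N_n}+\sum_{k=1}^{N_n}D_k+2\sum_{i<S_2}\sum_{k=0}^{N_n}\xi_{i,k}.
\end{equation}
We have $N_n/n\to1/\kappa$. Under (iii) the last two terms are therefore a.s.\ $o(n^2)$, and \eqref{eq:far} gives the bound. For $\tH_n$, include the terms $i=j$ in $D_k$.
\end{proof}

The next lemma estimates $\Gamma(h)$ through the two-dimensional marginals of the stationary chain.

\begin{lemma}\label{le:Gamma}
For every non-decreasing sequence $a_k\ge0$,
\[
\Gamma(h)\le\E_\nu(S_2\,a_{S_2})+2\kappa\sum_{k\ge1}\E_\pi\bigl(|h(X_0,X_k)|-a_k\bigr)_+ .
\]
\end{lemma}

\begin{proof}
Write $|h(X_i,X_j)|\le a_{j-i}+(|h(X_i,X_j)|-a_{j-i})_+$ for $i<j<S_2$. The first array has $\ell_2$ norm at most $S_2a_{S_2}$. The $\ell_2$ norm of the second is at most its $\ell_1$ norm, hence at most
\[
\sum_{k\ge1}\sum_{i<S_2}(|h(X_i,X_{i+k})|-a_k)_+ .
\]
Since $\{i<S_2\}\in\mathcal G_i$, we may condition each term on $\mathcal G_i$ and then use (R2) and (R3).
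\end{proof}

\section{Proofs of Theorem \ref{thm:LLN}, Corollary \ref{cor:geom} and Theorem \ref{thm:band}}\label{sec:LLN}

As in \cite{KG,AB}, we approximate $h$ by kernels of finite rank. We write $\bH_n(g)$, $\tH_n(g)$, $\bH^b_n(g)$ for the matrices built from a kernel $g$. Call $g$ a \emph{step kernel} if it takes a constant value $g_{kl}$ on $A_k\times A_l$ for some finite measurable partition $(A_k)$. In that case $\lambda(g,\eta)$ is the spectrum of the matrix $(\eta(A_k)^{1/2}g_{kl}\,\eta(A_l)^{1/2})$. By the ergodic theorem and \eqref{eq:HW},
\begin{equation}\label{eq:step}
\delta_2(\lambda(\tH_n(g)),\lambda(g,\pi))\to0\qquad\text{a.s.}
\end{equation}
Step kernels are dense among the symmetric elements of $L_2(\pi\otimes\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Clearly (i) implies (ii). Proposition~\ref{prop:U} shows that (ii) implies (iii) and gives the assertion on unboundedness.

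Assume (iii) and let $g$ be a step kernel. Then $\Gamma(h-g)\le\Gamma(h)+2\kappa\|g\|_\infty$ and $\X_{h-g}=\X_h$, so Proposition~\ref{prop:U} applies to $h-g$. Also $\|\bH_n(g)-\tH_n(g)\|_\HS\le\|g\|_\infty n^{-1/2}$. By \eqref{eq:HW} and \eqref{eq:step}, a.s.
\[
\limsup_n\delta_2(\lambda(\bH_n),\lambda(\bH))
\le\limsup_n\|\bH_n(h-g)\|_\HS+\|h-g\|_2\le3\|h-g\|_2 .
\]
Letting $g$ tend to $h$ along a sequence proves (i). The argument for $\tH_n$ is the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Apply Lemma~\ref{le:Gamma} with $a_k=e^{ck}$, where $c>0$ is so small that $\E_\nu S_2e^{cS_2}<\infty$. Since $(t-e^{ck})_+\le(ck)^{-1-\varepsilon}\,t\log^{1+\varepsilon}(1+t)$ for $t\ge0$, we get $\Gamma(h)<\infty$. Now use Theorem~\ref{thm:LLN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We show that any non-decreasing sequence of integers with
\begin{equation}\label{eq:bn}
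b_n\to\infty,\qquad b_n=o(n),\qquad\sum_n\p_\nu(S_2>b_n)<\infty
\end{equation}
works. Such sequences exist. Indeed, $\sum_n\p_\nu(S_2>\varepsilon n)<\infty$ for every $\varepsilon>0$, so the series still converges with $\varepsilon$ replaced by some $\varepsilon_n\downarrow0$, and we may take $b_n=\lceil\sqrt n+\max_{k\le n}k\varepsilon_k\rceil$. In the geometrically ergodic case $\lceil\log^2(n+1)\rceil$ satisfies \eqref{eq:bn}.

By the Borel--Cantelli lemma, a.s.\ $|J_k|\le b_k$ for all large $k$. Hence for large $n$ we have $S_2\le b_n$ and $\max_{k\le n}|J_k|\le b_n$. All entries counted by the last two terms of \eqref{eq:cover} have then been deleted. So \eqref{eq:far} gives
\[
\limsup_n\|\bH_n^b(h-g)\|_\HS^2\le\tfrac43\|h-g\|_2^2\qquad\text{a.s.}
\]
for every step kernel $g$. Moreover $\|\bH^b_n(g)-\tH_n(g)\|_\HS^2\le4\|g\|_\infty^2b_n/n\to0$. We conclude as in the proof of Theorem~\ref{thm:LLN}.
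\end{proof}

\section{Proof of Theorem \ref{thm:HS}}\label{sec:HS}

By Theorem~\ref{thm:LLN}, we have to show that $P$ is Hilbert--Schmidt if and only if $\|h\|_2<\infty$ implies $\Gamma(h)<\infty$. We will use L\'epingle's inequality \cite{Lep}: for a nonnegative sequence $(a_i)$ adapted to $(\mathcal G_i)$,
\begin{equation}\label{eq:Lep}
\E\Bigl(\sum_{i\ge0}\E(a_{i+1}\mid\mathcal G_i)^2\Bigr)^{1/2}\le C\,\E\Bigl(\sum_{i\ge0}a_{i+1}^2\Bigr)^{1/2},
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of sufficiency]
If the powers of a compact operator tend to zero strongly, they do so uniformly on the image of the unit ball. Hence they tend to zero in norm, and therefore geometrically fast. We apply this to two contractions of $L_2(\pi)$.

The first is $P-\Pi$, where $\Pi f=\pi f$. Its powers $P^k-\Pi$ tend to zero strongly by ergodicity. Thus
\[
\sum_{k\ge1}\|P^k-\Pi\|_\HS\le\|P-\Pi\|_\HS\sum_{k\ge0}\|(P-\Pi)^k\|<\infty .
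\]
The second is $Q(x,dy)=(1-r(x,y))P^m(x,dy)$. It is Hilbert--Schmidt because $0\le Q\le P^m$. Its powers tend to zero strongly because $Q^k1(x)=\p_x(S_1>km)\to0$. Since $\pi=\pi P^m\ge\alpha\pi(\mathcal C)\nu$, the probabilities $\p_\nu(S_1>km)=\nu Q^k1$ decay geometrically. In particular $\E_\nu S_2^2<\infty$.

By the Cauchy--Schwarz inequality,
\[
\E_\pi(|h(X_0,X_k)|-k)_+\le(\pi\otimes\pi)(|h|-k)_++\|h\|_2\|P^k-\Pi\|_\HS .
\]
As $\sum_{k\ge1}(|h|-k)_+\le h^2$, Lemma~\ref{le:Gamma} with $a_k=k$ gives $\Gamma(h)<\infty$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $P$ is not Hilbert--Schmidt, and let $\chi(dx,dy)=\pi(dx)P(x,dy)$. We first find a measurable $g\colon\X^2\to[0,\infty)$ with $\|g\|_2<\infty$ and $\chi g=\infty$. If $\chi\ll\pi\otimes\pi$, its density is not square integrable, and $g$ exists by duality.

Otherwise $\chi(N)>0$ for some $\pi\otimes\pi$-null set $N$. The restriction of $\chi$ to $N$ is non-atomic. Indeed, $\F$ is countably generated, so an atom would yield atoms $A,B$ of the $\sigma$-field $\F$ with $A\times B\subset N$ and $\chi(A\times B)>0$. This forces $\pi(A)\pi(B)>0$, a contradiction. Hence $N$ contains disjoint sets $N_1,N_2,\ldots$ of positive $\chi$-measure, and we take $g=\sum_k\Ind{N_k}/\chi(N_k)$.

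Replacing $g$ by $g(x,y)+g(y,x)$, we may assume that $g$ is a kernel. If $\Gamma(g)=\infty$ we are done, so suppose that $\Gamma(g)<\infty$. Let $v(x)=\int g(x,y)P(x,dy)$, so that $\pi v=\infty$. Inequality \eqref{eq:Lep} with $a_{i+1}=g(X_i,X_{i+1})\Ind{\{i<S_1\}}$ gives
\begin{equation}\label{eq:v}
\E_\nu\Bigl(\sum_{i<S_1}v(X_i)^2\Bigr)^{1/2}\le C\,\Gamma(g)<\infty .
\end{equation}
Thus $v^*=\max_{i<S_1}v(X_i)$ is $\p_\nu$-a.s.\ finite, and $v<\infty$ $\pi$-a.e.\ by (R3).

We choose $0=s_1<t_1\le s_2<t_2\le\cdots$ inductively. Given $s_k$, take $t_k$ so large that $c_k=\pi(v\Ind{\{s_k<v\le t_k\}})\ge1$, and put
\[
v_k=c_k^{-1}v\Ind{\{s_k<v\le t_k\}},\qquad Y_k=\sum_{i<S_1}v_k(X_i).
\]
Then $\E_\nu Y_k=\kappa$, and $Y_k=0$ on $\{v^*\le s_k\}$. So we can take $s_{k+1}\ge t_k$ with
\[
\E_\nu Y_k\Ind{\{s_k<v^*\le s_{k+1}\}}\ge\kappa/2 .
\]
Now define
\[
h(x,y)=\sum_{k\ge1}\frac1k\sqrt{v_k(x)v_k(y)} .
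\]
The $v_k$ have disjoint supports. Hence $\|h\|_2^2=\sum_kk^{-2}<\infty$, $h(x,x)\le v(x)$, and
\[
\E_\nu\Bigl(\sum_{i,j<S_1}h(X_i,X_j)^2\Bigr)^{1/2}
=\E_\nu\Bigl(\sum_k\frac{Y_k^2}{k^2}\Bigr)^{1/2}
\ge\sum_k\frac1k\,\E_\nu Y_k\Ind{\{s_k<v^*\le s_{k+1}\}}=\infty .
\]
By \eqref{eq:v}, the terms with $i=j$ make a finite contribution. Therefore $\Gamma(h)=\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:signed}}\label{sec:exp}

For Theorem~\ref{thm:rate} we follow the scheme of Marton \cite{Mar}: we bound the mean of $\Delta_n$ under a conditioned law in terms of relative entropy. Where her method uses a coupling, we reweight the sample so that its mean measure becomes exactly $\pi$. By Lemma~\ref{le:pert}(a) the cost of reweighting is a Hellinger distance, which the entropy controls.

Let $\p=\p_\mu$ and $\mathcal A_i=\sigma(X_0,\ldots,X_i)$. Fix $A\in\mathcal A_{n-1}$ with $\p(A)>0$ and let $\Q=\p(\cdot\mid A)$. Fix also $L\ge1$. For $i\ge L$, let $q_i$ be the conditional law of $X_i$ given $\mathcal A_{i-L}$ under $\Q$. It is given by
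\[
q_i(B)=\p(A\cap\{X_i\in B\}\mid\mathcal A_{i-L})/\p(A\mid\mathcal A_{i-L}),
\]
which is a probability kernel when computed through the Markov property. Below, $C$ denotes absolute constants.

\begin{prop}\label{prop:transport}
Let $T(x,\cdot)=\gamma+W(x,\cdot)$ be a transition function with $\pi T=\pi$, where $\gamma$ and $W(x,\cdot)$ are nonnegative measures and $W(x,\X)=\varepsilon\le1/8$ for all $x$. Put
\[
\Theta=\sum_{L\le i<n}\E_\Q\,d\bigl(q_i,T(X_{i-L},\cdot)\bigr)^2 .
\]
If $|h|\le1$, then
\[
\E_\Q\Delta_n\le2\tau_R+C\sqrt{\frac{L(1+\sigma_R^2)+\Theta}{n}} .
\]
\end{prop}

\begin{proof}
In this proof all expectations are taken under $\Q$.

\emph{Step 1. The reweighted sample.} We define $\mathcal A_i$-measurable random measures $\eta_i$. Let $\eta_i=\pi$ for $0\le i<L$. For $i\ge L$, put $\theta_i=\gamma+\eta_{i-L}W$ and let $\theta_i=p_iq_i+\theta_i^\perp$ be its Lebesgue decomposition with respect to $q_i$. Since $\F$ is countably generated, the density $p_i$ can be chosen $\mathcal A_{i-L}\otimes\F$-measurable. Set
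\[
\omega_i=\min(p_i,4),\qquad\eta_i=\omega_i(X_i)\delta_{X_i}+(\theta_i-\omega_iq_i).
\]
These measures are nonnegative. Since $|\eta_i|\le4+(1-\varepsilon)+\varepsilon|\eta_{i-L}|$, induction gives $|\eta_i|\le6$. Moreover $\E(\eta_i\mid\mathcal A_{i-L})=\theta_i$ and $\pi=\gamma+\pi W$, so
\begin{equation}\label{eq:cond}
\E(\eta_i-\pi\mid\mathcal A_{i-L})=(\eta_{i-L}-\pi)W .
\end{equation}
In particular $\E\eta_i=\pi$ for all $i$. Let $\eta=n^{-1}\sum_{i<n}\eta_i$.

\emph{Step 2. The distance from $\eta$ to $\pi_n$.} Let $e_i=d(\delta_{X_i},\eta_i)^2$. For $i<L$ we have $e_i\le2$. For $i\ge L$, subadditivity gives $e_i\le(1-\sqrt{\omega_i(X_i)})^2+|\theta_i-\omega_iq_i|$. Therefore
\[
\E(e_i\mid\mathcal A_{i-L})\le\int\Bigl[(1-\sqrt{\omega_i})^2+(p_i-4)_+\Bigr]dq_i+|\theta_i^\perp|\le\tfrac32\,d(q_i,\theta_i)^2 .
\]
On $\{p_i>4\}$ we used $p-3\le\frac32(\sqrt p-1)^2$, which is equivalent to $(\sqrt p-3)^2\ge0$. Next,
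\[
d(T(X_{i-L},\cdot),\theta_i)^2\le d(\delta_{X_{i-L}}W,\eta_{i-L}W)^2\le\varepsilon e_{i-L}.
\]
By the triangle inequality,
\[
\E e_i\le3\,\E d(q_i,T(X_{i-L},\cdot))^2+\tfrac38\E e_{i-L}.
\]
Summing over $i$ and using subadditivity once more, we get
\begin{equation}\label{eq:hell}
\E\,d(\pi_n,\eta)^2\le\frac1n\sum_{i<n}\E e_i\le\frac{4L+5\Theta}{n}.
\end{equation}

\emph{Step 3. Second moments of $\eta$.} Let $\Psi$ be a kernel with $|\Psi(x,y)|\le v(x)v(y)$, where $v\ge0$ is bounded. We claim that
\begin{equation}\label{eq:second}
\bigl|\E(\eta\otimes\eta)\Psi-(\pi\otimes\pi)\Psi\bigr|\le\frac{22L}{n}\,\pi v^2 .
\end{equation}
Let $i\le j$, $k=\lfloor(j-i)/L\rfloor$ and $l=j-kL\ge i$. Using $\E\eta_i=\pi$ and iterating \eqref{eq:cond}, we have
\[
\E(\eta_i\otimes\eta_j)\Psi-(\pi\otimes\pi)\Psi=\E\bigl(\eta_i\otimes(\eta_l-\pi)W^k\bigr)\Psi .
\]
For any bounded $f$ we have $\E(\eta_if)^2\le6\,\E\eta_if^2=6\pi f^2$. So the modulus of the right-hand side is at most
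\[
\E\bigl[(\eta_iv)(\eta_lW^kv)\bigr]+(\pi v)(\pi W^kv)\le7\|v\|_{L_2(\pi)}\|W^kv\|_{L_2(\pi)}\le7\cdot8^{-k/2}\pi v^2 .
\]
The last step uses $(W^kv)^2\le8^{-k}W^kv^2$ and $\pi W^k\le\pi$. Each value of $k$ corresponds to at most $2nL$ ordered pairs $(i,j)$, and $14\sum_{k\ge0}8^{-k/2}<22$. This proves \eqref{eq:second}.

\emph{Step 4. Conclusion.} Let $h_R$ and $G_R$ be as in Lemma~\ref{le:pert}(b), so that $\|G_R(x)\|_\HS=w_R(x)$. Apply \eqref{eq:second} with $\Psi(x,y)=\langle G_R(x),G_R(y)\rangle_\HS$ and $v=w_R$. Since $\E\eta=\pi$, this gives
\begin{equation}\label{eq:var}
\E\|\eta G_R-\pi G_R\|_\HS^2\le22L\sigma_R^2/n .
\end{equation}
Since $|h_R(x,y)|\le\sqrt{w_R(x)w_R(y)}$, we can also take $\Psi=(h-h_R)^2$ and $v=1+w_R$. This gives
\begin{equation}\label{eq:tail}
\E\|h-h_R\|^2_{L_2(\eta\otimes\eta)}\le\tau_R^2+44L(1+\sigma_R^2)/n .
\end{equation}
We pass from $\lambda(h,\pi_n)$ to $\lambda(h,\pi)$ through $\lambda(h,\eta)$, $\lambda(h_R,\eta)$ and $\lambda(h_R,\pi)$. By Lemma~\ref{le:pert} and \eqref{eq:HW},
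\[
\Delta_n\le(1+\sqrt6)\,d(\pi_n,\eta)+\|h-h_R\|_{L_2(\eta\otimes\eta)}+\sqrt2\,\|\eta G_R-\pi G_R\|_\HS+\tau_R .
\]
It remains to take expectations and insert \eqref{eq:hell}, \eqref{eq:var} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $t$ be the threshold in the inequality to be proved. It suffices to show that $\E_\Q\Delta_n\le t$ whenever $\p(A)\ge e^{-u}$, because this is impossible for $A=\{\Delta_n>t\}$.

So let $\p(A)\ge e^{-u}$. Put $\Lambda_j=\p(A\mid\mathcal A_j)/\p(A)$ and $\mathcal E_j=\E_\Q\log\Lambda_j$, so that $0\le\mathcal E_j\le u$. Given $\mathcal A_{i-L}$, the law of $(X_{i-L+1},\ldots,X_i)$ under $\Q$ has density $\Lambda_i/\Lambda_{i-L}$ with respect to its law under $\p$. We bound $d^2$ by the relative entropy and project onto the last coordinate. Telescoping in each residue class modulo $L$ then yields
\begin{equation}\label{eq:ent}
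\sum_{L\le i<n}\E_\Q\,d\bigl(q_i,P^L(X_{i-L},\cdot)\bigr)^2\le\sum_{L\le i<n}(\mathcal E_i-\mathcal E_{i-L})\le Lu .
\end{equation}

(a) Take $T=P^L$ and $\gamma=\frac78\nu_0$. Then $\Theta\le Lu$ by \eqref{eq:ent}, and Proposition~\ref{prop:transport} gives the claim.

(b) Take $T(x,\cdot)=\gamma=\pi$ and $W=0$. With $V,\rho,K_0$ from \eqref{eq:drift}, let
\[
L=\Bigl\lceil\frac{\log(6+n/s)}{\log(1/\rho)}\Bigr\rceil,\qquad\text{so that}\qquad\rho^L\le\min(1/6,\,s/n).
\]
Let $\beta(x)=\|P^L(x,\cdot)-\pi\|_{\mathrm{TV}}$. By \eqref{eq:ent} and the triangle inequality,
\[
\Theta\le2Lu+4\sum_{i<n}\E_\Q\beta(X_i).
\]
To estimate the sum, put $v=\rho^LV$ and $\psi=1+4v$. By \eqref{eq:drift}, we have $e^\beta\le1+2\min(1,v)$ and $P^L\psi\le e^{4K_0\rho^L}(1+4\rho^Lv)$. Hence
\[
e^\beta P^L\psi\le e^{4K_0\rho^L}(1+2v+12\rho^Lv)\le e^{4K_0\rho^L}\psi .
\]
Iterating this and using $\psi\ge1$, we find for all $j,N\ge0$ that
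\[
\E_z\exp\Bigl(\sum_{k<N}\beta(X_{j+kL})\Bigr)\le e^{4NK_0\rho^L}P^j\psi(z)\le e^{4NK_0\rho^L+K_1},
\]
where $K_1=\log(1+4V(z)+4K_0)$. By Jensen's inequality, $\E_\Q\xi\le u+\log\E_ze^\xi$ for every bounded $\xi$. Summing over the residue classes $j=0,\ldots,L-1$ gives
\[
\sum_{i<n}\E_\Q\beta(X_i)\le L(u+K_1)+4K_0n\rho^L\le(1+K_1+4K_0)Ls .
\]
Thus $\Theta\le K_2Ls$ with $K_2$ depending only on $P$ and $z$, and Proposition~\ref{prop:transport} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
We may assume that $M=1$ and that all $\lambda_i\ne0$. Let $f=(|\lambda_i|^{1/2}\phi_i)_i\colon\X\to\ell_2$ and $G=f\otimes f$, so that $\|G\|_\HS\le1$. Each $G_R$ is a corner of $G$. As $R\to\infty$, we have $h_R\to h$ both pointwise and in $L_2(\pi\otimes\pi)$. Lemma~\ref{le:pert}(b) and \eqref{eq:HW} therefore give
\[
\Delta_n\le\sqrt2\,\|\pi_nG-\pi G\|_\HS .
\]
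The right-hand side is the quantity estimated in \cite[Section~6]{AB}. For completeness we give a short version of that estimate. Let $Y_k=\sum_{i\in I_k}(G(X_i)-\pi G)$. Then
\[
n\|\pi_nG-\pi G\|_\HS\le4\max_{0\le k<n}|I_k|+\max_{l\le n}\Bigl\|\sum_{k=1}^lY_k\Bigr\|_\HS .
\]
For $k\ge1$ the $Y_k$ are centered, by (R3), and i.i.d.\ along even and along odd indices. The variables $\|Y_k\|_\HS\le2|I_k|$ have an exponential moment. Bernstein's maximal inequality in Hilbert space \cite[Theorem~3.3]{Pin} says that i.i.d.\ centered vectors $\xi_k$ with $\E e^{\|\xi_1\|/a}\le2$ satisfy
\[
\p\Bigl(\max_{l\le n}\Bigl\|\sum_{k\le l}\xi_k\Bigr\|\ge nt\Bigr)\le2\exp\bigl(-n\min(t^2/a^2,t/a)/C\bigr).
\]
So for $0<t\le2$, with $K_3$ depending only on $P$ and $z$,
\[
\p_z(\|\pi_nG-\pi G\|_\HS\ge t)\le K_3ne^{-nt/K_3}+4e^{-nt^2/K_3}.
\]
For $t>2$ the probability is zero. If $nt^2\ge1$, then $nt\ge\sqrt n$, so the factor $n$ is absorbed by half of the exponent. The probability is thus at most $\min(1,K_4e^{-nt^2/K_4})$ for all $t>0$, and the theorem follows on adjusting the constant.
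\end{proof}

\section{Discussion of optimality. Examples}\label{sec:opt}

We first return to the chain used for the counterexample in \cite{AB}. Here $\X=(0,1)$, $\pi$ is the Lebesgue measure and $P(x,\cdot)=\frac12\delta_x+\frac12\pi$. Take $m=1$, $\nu=\pi$ and $r(x,y)=\Ind{\{x\ne y\}}$. Under $\p_\nu$ the blocks are independent, and each consists of one uniform point repeated an independent geometric number of times. By Theorem~\ref{thm:LLN}, the law of large numbers holds for the chain started at $z$ if and only if
\[
\int_0^1\!\!\int_0^1h(x,y)^2\,dx\,dy<\infty,\qquad\int_0^1|h(x,x)|\,dx<\infty,\qquad\int_0^1|h(z,y)|\,dy<\infty .
\]
None of these conditions follows from the other two, so no part of (iii) can be dropped.

The kernel $|x-y|^{-1/4}\Ind{\{x\ne y\}}$ satisfies all three conditions for every $z$. It has no majorant $F(x)F(y)$ with $F$ finite, because some level set $\{F\le a\}$ would be infinite and would contain arbitrarily close points. So Theorem~\ref{thm:LLN} applies to kernels excluded by \eqref{eq:AB}.

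We now show that Theorem~\ref{thm:rate} is sharp. Recall that a kernel of rank $R$ has $\tau_R=0$ and $\sigma_R^2\le R$.

\begin{prop}\label{prop:lower}
Put $\varepsilon_n(s)=\frac18\sqrt{(s/n)\log(e+n/s)}$. There are a geometrically ergodic chain and a starting point $z$ such that the following holds for all $n$.
\begin{itemize}
\item[(a)] If $d\le n$ is a power of two, then $\p_z(\Delta_n\ge\varepsilon_n(d))\ge1/2$ for some kernel of rank $2d$ with $|h|\le1$.
\item[(b)] If $1\le u\le n$, then $\p_z(\Delta_n\ge\varepsilon_n(u))\ge e^{-u/2}$ for some kernel of rank $2$ with $|h|\le1$.
\end{itemize}
The same holds for i.i.d.\ uniform samples on $(0,1)$, with $\varepsilon_n(s)=\sqrt{s/(8n)}$.
\end{prop}

\begin{proof}
Let $\pi$ be non-atomic and let $A,B$ be disjoint sets of positive measure. Split each of them into $d$ cells of equal measure, $A_1,\ldots,A_d$ and $B_1,\ldots,B_d$. Let $(a_{kl})$ be a Hadamard matrix of order $d$. Put $h=a_{kl}$ on $A_k\times B_l$ and on $B_l\times A_k$, and $h=0$ elsewhere. The nonzero eigenvalues of $\bH$ are $\pm\sqrt{\pi(A)\pi(B)/d}$, each with multiplicity $d$.

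If the sample visits at most $d/2$ cells of $A$, then $\tH_n$ has rank at most $d$. In any matching of the two spectra, at least $d$ nonzero eigenvalues of $\bH$ are then paired with zeros, so
\begin{equation}\label{eq:lower}
\Delta_n^2\ge\pi(A)\pi(B).
\end{equation}
Put $s=d$ in case (a), and $s=u$, $d=1$ in case (b). Suppose that the number of visited cells of $A$ is dominated by a binomial variable with parameters $n$ and $p\le s/(4n)$. In case (a), Markov's inequality shows that \eqref{eq:lower} holds with probability at least $1/2$. In case (b), it holds with probability at least $(1-p)^n\ge e^{-u/2}$.

For i.i.d.\ samples it remains to take $\pi(A)=s/(4n)$ and $\pi(B)=1/2$.

For the Markov example, the states are the triples $(j,\ell,\xi)$ with integers $0\le j<\ell$ and $\xi\in(0,1)$. If $j\ge1$, the chain moves to $(j-1,\ell,\xi)$. If $j=0$, it draws $\ell'\ge1$ with probability $2^{-\ell'}$ and an independent uniform $\xi'$, and moves to $(\ell'-1,\ell',\xi')$. The chain is aperiodic and the set $\{j=0\}$ is small. The function $V=(3/2)^j$ satisfies $PV\le\frac23V+2\cdot\Ind{\{j=0\}}$, so the chain is geometrically ergodic. Under $\pi$, each pair $(j,\ell)$ has mass $2^{-\ell-1}$ and $\xi$ is independent and uniform.

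Let $\ell_0=\lceil\log_2(4n/s)\rceil\ge2$, $A=\{\ell=\ell_0\}$, $B=\{\ell=1\}$ and $z=(0,1,1/2)$. Define the cells through the coordinate $\xi$. There are at most $n$ draws before time $n$, and each leads to a single cell of $A$ with probability $p=2^{-\ell_0}\le s/(4n)$. On the other hand,
\[
\pi(A)\pi(B)=\frac{\ell_02^{-\ell_0}}8\ge\frac{s}{64n}\log_2\frac{4n}s\ge\varepsilon_n(s)^2 .\qedhere
\]
\end{proof}

The term $\tau_R$ cannot be removed either. If in the above construction $\pi(A)=\pi(B)=1/2$ and $d\ge n$, then $\tH_n$ always has rank at most $d$. Hence $\Delta_n\ge1/2=\tau_0/\sqrt2$, while $\sigma_0=0$.

The chain in Proposition~\ref{prop:lower} is not reversible. We do not know whether the logarithm in Theorem~\ref{thm:rate}(b) is needed for reversible geometrically ergodic chains.

\end{document}
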